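\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Spherical varieties and topological manifolds]{Spherical varieties that are\\ topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

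\begin{document}

\begin{abstract}
Let \(X\) be a normal complex spherical variety. We determine the points near which \(X\) is a topological manifold, or equivalently an integral homology manifold. They are exactly the points at which \(X\) is analytically a product of an affine space and of Brieskorn hypersurfaces \(z_1^2+\dots+z_{2k+1}^2=t^d\) with \(d\) odd. It follows that Mumford's topological criterion for smoothness holds in all dimensions for horospherical varieties and for embeddings of reductive groups.
\end{abstract}
\maketitle

\section{Introduction}

Let \(X\) be a complex algebraic variety of pure dimension \(n\), and let \(R\) be \(\Z\), \(\Q\) or \(\Fp\). We call \(X\) \emph{\(R\)-smooth} if, in the classical topology,
\[
 H_\bullet(X,X\setminus\{y\};R)\cong H_\bullet(\C^n,\C^n\setminus\{0\};R)
 \qquad\text{for every } y\in X.
\]
Smooth varieties are topological manifolds, and topological manifolds are \(\Z\)-smooth. Mumford \cite{Mumford} proved that a normal surface which is a topological manifold is smooth. Brieskorn \cite{Brieskorn1,Brieskorn2} showed that this fails in higher dimensions. For \(k\geq1\) and odd \(d\geq3\), the hypersurface
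\begin{equation}\label{eq:K}
 K_{k,d}=\{z_1^2+\dots+z_{2k+1}^2=t^d\}\subset\C^{2k+2}
\end{equation}
is normal, singular, and homeomorphic to a Euclidean space. This leaves the problem of finding the topological manifolds within a given class of normal varieties.

For toric varieties it is classical that only the smooth ones occur. Prill \cite{Prill} proved the same for homogeneous cones. For Schubert varieties it follows from the \(\Fp\)-smoothness criterion of Juteau and Williamson \cite{JW}.

Let \(G\) be a connected complex reductive group, with Borel subgroup \(B\) and maximal torus \(T\subset B\). A normal \(G\)-variety is \emph{spherical} if \(B\) has a dense orbit in it. Toric varieties, normal reductive monoids and normal embeddings of symmetric spaces are examples. The smooth points of a spherical variety were characterized by Camus \cite{Camus} and Gagliardi \cite{Gagliardi}. Rational smoothness was studied by Brion \cite{Brion99} and, for monoids, by Renner \cite{Renner}. As far as we know, the topological problem has not been solved for this class. Its answer cannot be the same as for toric varieties: \(K_{k,d}\) is spherical for the action
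\[
 (g,s)\cdot(z,t)=(s^dgz,\,s^2t)
\]
of \(\SO_{2k+1}\times\C^\times\), being a finite cover of the spherical module \(\C^{2k+1}\). Our main result is that Brieskorn's examples account for all exceptions.

\begin{theorem}\label{thm:main}
Let \(X\) be a spherical variety and \(x\in X\). The following are equivalent.
\begin{enumerate}
\item A neighborhood of \(x\) is a topological manifold.
\item A neighborhood of \(x\) is \(\Z\)-smooth.
\item There are integers \(m,s\geq0\), \(k_j\geq1\) and odd integers \(d_j\geq3\) such that, as analytic germs,
\[
 (X,x)\cong\bigl(\C^m\times K_{k_1,d_1}\times\dots\times K_{k_s,d_s},\,0\bigr).
\]
\end{enumerate}
\end{theorem}

Every product in (3) is spherical, so the list cannot be shortened. The next statement is a direct consequence.

\begin{corollary}\label{cor:isolated}
A \(\Z\)-smooth spherical variety is a local complete intersection, and each component of its singular locus has odd codimension. If the link of an isolated singular point of a spherical variety is an integral homology sphere, then it is diffeomorphic to a standard sphere or a Kervaire sphere.
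\end{corollary}

This may be compared with the fact that the Kervaire spheres are the only exotic spheres of cohomogeneity one \cite{Straume}. Here there is no bound on the cohomogeneity.

Write \(\Lambda(X)\) for the lattice of weights of \(B\)-eigenfunctions in \(\C(X)\). Recall that \(X\) is \emph{horospherical} if its generic stabilizer contains a maximal unipotent subgroup of \(G\). We obtain Mumford's theorem for the following classes.

\begin{corollary}\label{cor:mumford}
Let \(X\) be a spherical \(G\)-variety. Assume that
\begin{enumerate}
\item \(X\) is horospherical, or
\item every root \(\alpha\) of \(G\) with \(2\alpha\in\Lambda(X)\) lies in \(\Lambda(X)\).
\end{enumerate}
Then every \(\Z\)-smooth open subset of \(X\) is smooth. This applies to all normal two-sided equivariant embeddings of connected reductive groups, and in particular to normal reductive monoids.
\end{corollary}

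All three statements come from a description of the affine case.

\begin{theorem}\label{thm:affine}
Let \(Y\) be an affine spherical \(G\)-variety that is \(\Z\)-smooth near a \(G\)-fixed point \(o\). Then there are a spherical \(G\)-module \(V=V_0\oplus V_1\oplus\dots\oplus V_s\), odd integers \(d_j\geq3\), and an isomorphism
\begin{equation}\label{eq:product}
 Y\cong V_0\times\prod_{j=1}^s\bigl\{(v,t)\in V_j\times\C : q_j(v)=t^{d_j}\bigr\}
\end{equation}
that sends \(o\) to the origin and makes the projection \(Y\to V\) equivariant. For \(j\geq1\), the module \(V_j\) is simple of odd dimension at least three, \(q_j\) is a nondegenerate quadratic form, and \([G,G]\) acts on \(V_j\) through \(\SO(q_j)\) or through \(G_2\subset\SO_7\).
\end{theorem}

The proof studies the \(T\)-invariant curves through \(o\). Fixed loci of subtori are again \(\Z\)-smooth. For subtori of codimension two, the absence of torsion in their links forces the weights of the curves to behave like those of a representation. We construct this representation and show that \(Y\) is a branched cover of it. Counting invariant curves, and reducing to semisimple rank one by means of subtori, are methods of Brion \cite{Brion97,Brion99}. The only classification theorem we use is Kac's list of simple spherical modules \cite{Kac}.

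Section~\ref{sec:cones} reduces the problem to cones and collects the topological input. Section~\ref{sec:rankone} treats semisimple rank one. The module \(V\) is constructed in Section~\ref{sec:linear}. Section~\ref{sec:covers} determines the branching and proves the two theorems and Corollary~\ref{cor:isolated}. Corollary~\ref{cor:mumford} is proved in Section~\ref{sec:applications}.

\section{Spherical cones and invariant curves}\label{sec:cones}

We use the following standard facts \cite{BP,Timashev}. A spherical variety has finitely many \(B\)-orbits, and its irreducible closed \(G\)-stable subvarieties are normal. The coordinate ring of an affine spherical variety is a multiplicity-free \(G\)-module. If \(G/H\) is spherical, then \(N_G(H)/H\) is diagonalizable.

Let \(W\) be the Weyl group, and fix a \(W\)-invariant rational inner product on the characters of \(T\). Fixed loci carry their reduced structure.

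\subsection{Slices and gradings}

\begin{lemma}\label{lem:slice}
Let \(O\) be a \(G\)-orbit in a spherical variety \(X\). There are a parabolic subgroup \(P=P_uL\supset B\) and a \(P\)-stable affine open subset
\[
 X_0\cong P_u\times Z,\qquad Z=L\times^HY,
\]
with the following properties. The subgroup \(H\subset L\) contains \([L,L]\). The \(H\)-variety \(Y\) is affine and spherical under \(H^\circ\), and it has an \(H\)-fixed point \(o\) lying in \(O\). In particular, \((X,x)\cong(\C^m\times Y,(0,o))\) as analytic germs for all \(x\in O\).
\end{lemma}

\begin{proof}
The local structure theorem (\cite{BLV}; see \cite[\S15]{Timashev}) gives \(X_0\cong P_u\times Z\), where \(Z\) is an affine spherical \(L\)-variety whose unique closed orbit is \(Z\cap O\cong L/H\), and \(H\supset[L,L]\). Since \(\C[Z]^L=\C\), Luna's slice theorem \cite{Luna} gives \(Z=L\times^HY\), where the only closed \(H\)-orbit in \(Y\) is a point \(o\).

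The variety \(Y\) is normal because \(Z\) is. Each connected component of \(Y\) contains a closed \(H^\circ\)-orbit, hence contains \(o\). So \(Y\) is irreducible. Finally, \(B\cap L\) is transitive on \(L/H\), so its open orbit in \(Z\) meets \(Y\) in an open orbit of \(B\cap H\).
\end{proof}

\begin{lemma}\label{lem:grading}
Let \(Y\) be an affine spherical \(G\)-variety with a fixed point \(o\). There is a \(\C^\times\)-action on \(Y\) that commutes with \(G\) and contracts \(Y\) to \(o\).
\end{lemma}

\begin{proof}
We may assume \(\dim Y>0\). Write \(\C[Y]=\bigoplus_{\lambda\in\Gamma}R_\lambda\), with \(R_\lambda\) simple of highest weight \(\lambda\). Consider the convex cone spanned by the weights \(\lambda+\mu-\nu\) with \(R_\nu\subset R_\lambda R_\mu\). By \cite[Lemma~5.1]{Knop} and \cite{Brion90}, it is generated by a linearly independent set \(\Sigma\) with pairwise nonpositive inner products, and every \(G\)-invariant valuation, viewed as a linear form on \(\Lambda(Y)\), is nonpositive on \(\Sigma\). The elements of \(\Sigma\) are nonnegative combinations of simple roots.

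An exceptional divisor of the normalized blow-up of \(o\) gives an invariant valuation. Let \(v\in\Lambda(Y)_\Q\) be the corresponding vector. The module \(R_\lambda\) vanishes at \(o\) for \(\lambda\neq0\), so \((v,\lambda)>0\) on \(\Gamma\setminus\{0\}\). Write
\[
 v=\ell-\sum_{\gamma\in\Sigma}c_\gamma\gamma,\qquad \ell\perp\Sigma.
\]
The Gram matrix of \(\Sigma\) has a nonnegative inverse, so \(c_\gamma\geq0\). Since every \(\lambda\in\Gamma\) is dominant, we get \((\ell,\lambda)\geq(v,\lambda)\). After clearing denominators, give \(R_\lambda\) the degree \((\ell,\lambda)\). This is an algebra grading because \(\ell\perp\Sigma\), and it is positive.
\end{proof}

A \emph{spherical cone} is an affine spherical \(G\)-variety \(Y\) together with a central cocharacter \(\delta\) of \(G\) that contracts \(Y\) to a point \(o\). Replacing \(G\) by \(G\times\C^\times\), we may assume that the variety in Theorem~\ref{thm:affine} is a spherical cone. The contraction then shows that it is \(\Z\)-smooth everywhere. Put \(\deg\chi=\langle\chi,\delta\rangle\) for a character \(\chi\) of \(T\). Roots have degree zero.

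\subsection{Invariant curves and fixed loci}
A \emph{\(T\)-curve} in a spherical cone \(Y\) is the closure \(C\) of a one-dimensional \(T\)-orbit. The orbit is \(C\setminus\{o\}\). It has a coordinate \(u_C:C\setminus\{o\}\xrightarrow{\sim}\C^\times\) such that
\[
 u_C(\tau y)=\chi_C(\tau)\,u_C(y)\quad(\tau\in T),\qquad \deg\chi_C>0,
\]
and this determines the character \(\chi_C\). The \(T\)-curves correspond to the \(T\)-fixed points of the projective variety \(\PP(Y)=(Y\setminus\{o\})/\delta(\C^\times)\). By Borel's fixed point theorem, every closed \(T\)-stable subset of positive dimension contains a \(T\)-curve. The group \(W\) permutes the \(T\)-curves, with \(\chi_{wC}=w\chi_C\).

\begin{lemma}\label{lem:finite}
Let \(Y\) be a spherical cone and \(S\subset T\) a subtorus. The centralizer \(B^S\) has finitely many orbits in \(Y^S\). Moreover, \(Y\) has finitely many \(T\)-curves.
\end{lemma}

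\begin{proof}
If \(O\) is a \(B\)-orbit, then \(O^S\) is smooth, with tangent space \((\mathfrak b\cdot y)^S=\mathfrak b^S\cdot y\) at \(y\). So all \(B^S\)-orbits in \(O^S\) are open, and there are finitely many. For the second assertion, apply the same argument to \(\PP(Y)\) with \(S=T\), using \(B^T=T\).
\end{proof}

\begin{lemma}\label{lem:smith}
Let \(Y\) be a \(\Z\)-smooth spherical cone of dimension \(n\).
\begin{enumerate}
\item For every subtorus \(S\subset T\), the fixed locus \(Y^S\) is irreducible and \(\Z\)-smooth. Its normalization map is a homeomorphism.
\item There are exactly \(n\) \(T\)-curves, and their characters are pairwise nonproportional.
\item If a group \(\mu\) of prime order acts on \(Y\) and commutes with \(T\), then \(Y^\mu\) is irreducible and contains exactly \(\dim Y^\mu\) of the \(T\)-curves.
\end{enumerate}
\end{lemma}

\begin{proof}
By Smith's theorem, each component of the fixed set of a finite \(p\)-group on an \(\Fp\)-homology manifold is an \(\Fp\)-homology manifold \cite[Chapter~V]{Borel}. Our fixed loci are connected, since \(\delta\) contracts them. For each prime \(p\), the locus \(Y^S\) is the fixed set of the \(p^a\)-torsion subgroup of \(S\) for large \(a\). Thus \(Y^S\) is \(\Fp\)-smooth for all \(p\). Its local homology is finitely generated, so it is \(\Z\)-smooth. Similarly, \(Y^\mu\) is \(\Fp\)-smooth for \(p=|\mu|\), and hence \(\Q\)-smooth. The rank of the top local homology counts analytic branches, so a connected \(\Q\)-smooth variety is unibranch and irreducible. This proves (1).

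Now let \(Y'\) be \(Y\) or \(Y^\mu\). Brion's theorem \cite[Theorem~1.4]{Brion99} for a \(\Q\)-smooth attractive fixed point says that
\[
 \dim Y'=\sum_S\dim (Y')^S,
\]
where \(S\) runs over the subtori of codimension one, and that each \((Y')^S\) is \(\Q\)-smooth. The locus \((Y')^S\) consists of \(o\) and the finitely many \(T\)-curves in \(Y'\) whose characters vanish on \(S\). Being irreducible, it contains at most one of them. This proves (2) and (3).
\end{proof}

\section{Cones of semisimple rank one}\label{sec:rankone}

We now allow every \(d\geq1\) in \eqref{eq:K}. The monodromy eigenvalues of \(K_{k,d}\) are the numbers \(-\zeta\) with \(\zeta^d=1\neq\zeta\). The product of the numbers \(1+\zeta\) is \(1\) for odd \(d\) and \(0\) for even \(d\). Hence \(K_{k,d}\) is \(\Z\)-smooth exactly when \(d\) is odd \cite[Theorems~8.5 and~9.1]{Milnor}.

For \(k=1\) we write
\[
 K_{1,d}=\{(v,t)\in\Sym^2\C^2\times\C : q(v)=t^d\},\qquad q=v_0^2-v_+v_-,
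\]
where \(v_+,v_0,v_-\) are weight coordinates for \(\SL_2\). In particular, \(K_{1,1}=\Sym^2\C^2\).

\begin{proposition}\label{prop:rankone}
Let \(Y\) be a \(\Z\)-smooth spherical cone for \(\SL_2\times\C^\times\), contracted by the second factor. Then \(Y\) is equivariantly isomorphic to one of the following:
\begin{enumerate}
\item a module whose \(\SL_2\)-summands are trivial or equal to \(\C^2\);
\item \(K_{1,d}\) with \(d\) odd, where \(\C^\times\) acts on \(\Sym^2\C^2\) by scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that \(\dim Y>0\) and that \(\C^\times\) acts faithfully. The normal projective variety \(\PP(Y)\) has a dense orbit \(\SL_2/H\) of dimension at most two. Thus either \(H\) contains a maximal unipotent subgroup \(U\), or \(H\) is a maximal torus or its normalizer.

Suppose that \(H\supset U\). Then \(U\) fixes a point in the open orbit of \(Y\), so \(\C[Y]\) embeds equivariantly in
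\[
 \C[(\SL_2\times\C^\times)/U]=\C[a,b,s^{\pm1}].
\]
Every submodule of this ring is spanned by monomials. Hence \(Y\) is an affine toric variety with a fixed point. A \(\Q\)-smooth toric variety is simplicial, so \(Y=\C^n/A\) for a finite abelian group \(A\) acting freely in codimension one. Poincar\'e duality on the smooth locus \(Y_{\mathrm{reg}}\) and on \(Y\) gives
\[
 A\cong H_1(Y_{\mathrm{reg}};\Z)\cong H_c^{2n-1}(Y_{\mathrm{reg}};\Z)\cong H_c^{2n-1}(Y;\Z)\cong H_1(Y;\Z)=0.
\]
So \(Y\) is a smooth cone, and therefore a module of dimension at most three. Every such module appears in (1) or (2).

In the remaining cases, \(\SL_2/H\) is an affine surface. Its complement in \(\PP(Y)\) is nonempty of pure dimension one. By Lemma~\ref{lem:smith}(2), \(\PP(Y)\) has exactly three \(T\)-fixed points. So no boundary component is fixed pointwise, and each is an orbit \(\PP^1\) containing two of the three points. It follows that the boundary is a single orbit and that the open orbit contains one \(T\)-fixed point. Thus \(H\) is the normalizer of a maximal torus, and \(\SL_2/H\) is the complement of the conic in \(\PP^2=\PP(\Sym^2\C^2)\).

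Close up the graph of this identification in \(\PP(Y)\times\PP^2\). Its boundary is a proper closed invariant subset of \(\PP^1\times\PP^1\), hence the diagonal. Both projections are therefore finite and birational, and \(\PP(Y)\cong\PP^2\).

The group \(\C^\times\) acts freely over the open orbit, and with a constant stabilizer \(\mu_d\) over the conic. Put \(Y'=Y/\mu_d\). Then \(Y'\setminus\{o\}\) is a principal \(\C^\times/\mu_d\)-bundle over \(\PP^2\), so \(Y'=(\Sym^2\C^2)/\mu_c\) for some \(c\geq1\). Loops based at the image of a \(\mu_d\)-fixed point lift to loops. Hence the map
\[
 0=H_1(Y\setminus\{o\};\Z)\longrightarrow H_1(Y'\setminus\{o\};\Z)=\Z/c
\]
is onto, and \(c=1\). So \(Y\) is a normal cyclic cover of \(\Sym^2\C^2\) of degree \(d\), unramified where \(q\neq0\). This gives \(Y\cong K_{1,d}\), and \(d\) is odd because \(Y\) is \(\Z\)-smooth.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:affine}, \(Y\) is a \(\Z\)-smooth spherical cone of dimension \(n\) for an arbitrary group \(G\). For a root \(\alpha\), let \(U_\alpha\) be the root subgroup and \(G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle\).

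Let \(C\) be a \(T\)-curve. The characters \(\chi_C\) and \(\alpha\) are linearly independent, since \(\deg\chi_C>0=\deg\alpha\). Set \(S=(\ker\chi_C\cap\ker\alpha)^\circ\), and let \(Y(C,\alpha)\) be the normalization of \(Y^S\). We have
\[
 T=S\cdot\alpha^\vee(\C^\times)\cdot\delta(\C^\times),
\]
and \(\pm\alpha\) are the only roots vanishing on \(S\). By Lemmas~\ref{lem:finite} and~\ref{lem:smith}(1), \(Y(C,\alpha)\) is a \(\Z\)-smooth spherical cone for \(\SL_2\times\C^\times\), acting through \(G_\alpha\) and \(\delta\). The normalization map is bijective, so it preserves stabilizers and the characters of \(T\)-curves. Proposition~\ref{prop:rankone} gives the following.

\begin{corollary}\label{cor:types}
Let \(C\) be a \(T\)-curve and \(\alpha\) a root. One of the following holds.
\begin{enumerate}
\item \(\langle\chi_C,\alpha^\vee\rangle=0\), and \(G_\alpha\) fixes \(C\) pointwise.
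\item \(\langle\chi_C,\alpha^\vee\rangle=\pm1\), and \(U_{\pm\alpha}\), with the same sign, fixes \(C\) pointwise.
\item \(Y(C,\alpha)\cong K_{1,d}\) with \(d\) odd, and \(C\) is the image of one of its three \(T\)-curves: the \(v_\pm\)-axes \(C_\pm\), and \(C_0=\{v_+=v_-=0\}\). The group \(U_{\pm\alpha}\) fixes \(C_\pm\) pointwise, and
\begin{equation}\label{eq:triple}
 \chi_{C_\pm}=d\chi_{C_0}\pm\alpha,\qquad\langle\chi_{C_0},\alpha^\vee\rangle=0.
\end{equation}
\end{enumerate}
In every case,
\begin{equation}\label{eq:bound}
 |\langle\chi_C,\alpha^\vee\rangle|\leq2.
\end{equation}
\end{corollary}

In case (3) we call \((C_+,C_0,C_-)\) a \emph{triple of type \(d\)}, and \(C_0\) its \emph{middle curve}. Two facts about \(K_{1,d}\) will be needed. First, the middle curve is parametrized by
\begin{equation}\label{eq:cusp}
 v_0=u_{C_0}^{\,d},\qquad t=u_{C_0}^2.
\end{equation}
Second, \(\deg t=(2/d)\deg v_0\) and \(d\) is odd. Hence
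\begin{equation}\label{eq:linear}
 \text{every homogeneous function of degree \(\deg v_0\) on \(K_{1,d}\) is linear in \(v\).}
\end{equation}

\section{The linear model}\label{sec:linear}

The aim of this section is a finite equivariant map from \(Y\) onto a module with one weight for each \(T\)-curve.

\subsection{Functions on invariant curves}
The coordinate ring of a \(T\)-curve \(C\) is spanned by powers \(u_C^m\), and the exponents that occur have greatest common divisor one. Let \(d_C\) be the least odd exponent. Put
\[
 \lambda_C=d_C\chi_C,\qquad h(C)=\frac{\|\chi_C\|}{\deg\chi_C}.
\]
The function \(h\) is \(W\)-invariant. By \eqref{eq:triple}, every triple satisfies
\begin{equation}\label{eq:height}
 h(C_\pm)>h(C_0).
\end{equation}
We write \(V(\chi)\) for the simple module of highest weight \(\chi\).

\begin{lemma}\label{lem:highest}
A \(T\)-curve that is not the middle curve of any triple is \(W\)-conjugate to a \(B\)-stable one. If \(C\) is \(B\)-stable, there is an equivariant morphism \(\varphi_C:Y\to V(\chi_C)\) that maps \(C\) isomorphically onto the highest weight line. In particular, \(d_C=1\).
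\end{lemma}

\begin{proof}
For the first assertion, we may assume that \(\chi_C\) is dominant. By Corollary~\ref{cor:types}, \(U_\alpha\) then fixes \(C\) pointwise for every positive root \(\alpha\).

Now let \(C\) be \(B\)-stable. Its stabilizer is a parabolic subgroup \(P\), which acts on \(C\setminus\{o\}\) through a character. The set \(E=G\cdot C\) is the cone over a closed orbit \(G/P\subset\PP(Y)\), so it is closed and normal. Let \(B^-\) and \(P^-\) be the opposite subgroups. On the open subset \(P_u^-\times(C\setminus\{o\})\) of \(E\), the coordinate \(u_C\) defines a \(B^-\)-eigenfunction \(f\).

Every nonconstant \(B^-\)-eigenfunction in \(\C[E]\) is a scalar multiple of a positive power of \(f\). Since \(E\) is normal, \(f\) lies in \(\C[E]\). It generates a copy of \(V(\chi_C)^*\), which lifts to \(\C[Y]\) by complete reducibility. The lift defines \(\varphi_C\).
\end{proof}

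We call a character \emph{central} if it is orthogonal to all roots.

\begin{lemma}\label{lem:exponent}
If \(C\) is the middle curve of a triple of type \(d\), then \(d_C=d\). If \(C\) is any \(T\)-curve with \(d_C>1\), then \(C\) is a middle curve and \(\chi_C\) is central. Consequently, every triple satisfies
\begin{equation}\label{eq:lambda}
 \lambda_{C_\pm}=\chi_{C_\pm}=\lambda_{C_0}\pm\alpha.
\end{equation}
\end{lemma}

\begin{proof}
We prove the first two assertions together, by descending induction on \(h(C)\). If \(C\) is not a middle curve, then \(d_C=1\) by Lemma~\ref{lem:highest}.

Let \(C=C_0\) be the middle curve of a triple of type \(d\) for the root \(\alpha\). By \eqref{eq:cusp}, every regular function on \(Y\) restricts to an element of \(\C[u_C^2,u_C^d]\). Thus \(d_C\geq d\).

The character \(\chi_{C_+}\) is not central. By \eqref{eq:height} and induction, \(d_{C_+}=1\). Choose a homogeneous \(f\in\C[Y]\) that restricts to \(u_{C_+}\). By \eqref{eq:linear}, its pullback to \(K_{1,d}\) is a nonzero linear form in \(v\). So some linear combination of \(G_\alpha\)-translates of \(f\) pulls back to \(v_0\), and restricts to \(u_C^d\) on \(C\). This proves \(d_C=d\).

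For any root \(\beta\), equations \eqref{eq:triple} and \eqref{eq:bound} give
\[
 d\,|\langle\chi_C,\beta^\vee\rangle|=\tfrac12\,|\langle\chi_{C_+}+\chi_{C_-},\beta^\vee\rangle|\leq2.
\]
If \(d\geq3\), it follows that \(\chi_C\) is central. This completes the induction, and \eqref{eq:lambda} follows from \eqref{eq:triple}.
\end{proof}

\subsection{Construction of the finite map}

\begin{proposition}\label{prop:linear}
There are a \(G\)-module \(V\) of dimension \(n\) and a finite surjective equivariant morphism \(\varphi:Y\to V\). The weights of \(V\) are the characters \(\lambda_C\). Each \(T\)-curve \(C\) is the preimage of the weight line \(\ell_C\) of weight \(\lambda_C\), and the map \(C\to\ell_C\) is given by \(u_C^{d_C}\).
\end{proposition}

\begin{proof}
Consider the equivalence relation on \(T\)-curves generated by \(W\)-conjugacy and by membership in a common triple. Let \(\mathcal C\) be an equivalence class. By \eqref{eq:height}, a member that maximizes \(h\) is not a middle curve. So Lemma~\ref{lem:highest} provides a \(B\)-stable member \(C^*\in\mathcal C\). Put
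\[
 V_{\mathcal C}=V(\chi_{C^*}),\qquad \psi=\varphi_{C^*}:Y\longrightarrow V_{\mathcal C}.
\]
The map \(\psi\) is homogeneous of degree \(\deg\chi_{C^*}\). Call a \(T\)-curve \(C\) \emph{good} if \(\psi(C)\) is a line of weight \(\lambda_C\). The curve \(C^*\) is good, and so is every \(W\)-conjugate of a good curve.

Suppose that one member of a triple is good. By \eqref{eq:lambda}, the degree of \(\psi\) equals \(\deg v_0\). By \eqref{eq:linear}, the pullback of \(\psi\) to \(K_{1,d}\) factors through a nonzero linear map
\[
 \Sym^2\C^2\longrightarrow V_{\mathcal C}.
\]
This map is \(\SL_2\)-equivariant, hence injective. So all three members of the triple are good, and their images span a \(G_\alpha\)-submodule. It follows that every member of \(\mathcal C\) is good.

Let \(M\) be the span of the lines \(\psi(C)\), \(C\in\mathcal C\). Fix \(C\in\mathcal C\) and a root \(\alpha\), and consider the three cases of Corollary~\ref{cor:types}. In case (1), \(G_\alpha\) fixes \(\psi(C)\). In case (2), we have \(\lambda_C=\chi_C\) by Lemma~\ref{lem:exponent}, so \(\psi(C)\) generates the two-dimensional \(G_\alpha\)-module \(\psi(C)+\psi(s_\alpha C)\). Case (3) was treated above. In each case \(G_\alpha\cdot\psi(C)\subset M\). Thus \(M\) is a nonzero \(G\)-submodule, and \(M=V_{\mathcal C}\). By Lemma~\ref{lem:smith}(2), the lines \(\psi(C)\) have distinct weights, so \(V_{\mathcal C}\) is their direct sum.

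Let \(\varphi:Y\to V=\bigoplus_{\mathcal C}V_{\mathcal C}\) be the sum of these maps over all classes. Then \(V\) has one weight line for each \(T\)-curve, so \(\dim V=n\). The closed \(T\)-stable set \(\varphi^{-1}(0)\) contains no \(T\)-curve, and therefore equals \(\{o\}\). The graded Nakayama lemma shows that \(\varphi\) is finite. It is surjective by dimension.

The weights occurring in a vector of \(\varphi(C)\) are multiples of \(\chi_C\), and \(\lambda_C\) is the only such weight of \(V\). Hence \(C\) maps onto \(\ell_C\) by \(u_C^{d_C}\). Finally, \(\varphi^{-1}(\ell_C)\) is a union of \(T\)-curves, so it equals \(C\).
\end{proof}

\section{Branched covers and the classification}\label{sec:covers}

We keep the map \(\varphi:Y\to V\) of Proposition~\ref{prop:linear}. Since it is surjective, \(V\) and all its summands are spherical modules.

\begin{lemma}\label{lem:galois}
There is a finite abelian group \(A\) of \(G\)-automorphisms of \(Y\) such that \(\varphi\) is the quotient by \(A\). The group \(A\) preserves each \(T\)-curve \(C\), and multiplies \(u_C\) by a character \(\varepsilon_C\) with image \(\mu_{d_C}\).
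\end{lemma}

\begin{proof}
On open orbits, \(\varphi\) is a map \(G/H\to G/H'\) with \(H\subset H'\) of finite index. The two groups have the same identity component \(H^\circ\), which is a spherical subgroup. As \(N_G(H^\circ)/H^\circ\) is abelian, \(H\) is normal in \(H'\) and \(A=H'/H\) is abelian. Thus \(\C(Y)/\C(V)\) is Galois with group \(A\). Since \(Y\) is the normalization of \(V\) in \(\C(Y)\), the action extends to \(Y\), with quotient \(V\). The last assertion follows from Proposition~\ref{prop:linear}, because \(A\) is transitive on the fibers of \(\varphi\).
\end{proof}

The \emph{inertia group} of a prime divisor of \(Y\) is its pointwise stabilizer in \(A\).

\begin{lemma}\label{lem:branch}
Let \(D\subset Y\) be a prime divisor with nontrivial inertia group \(I\).
\begin{enumerate}
\item Exactly one \(T\)-curve \(C\) is not contained in \(D\). The character \(\varepsilon_C\) is injective on \(I\), and \(\varepsilon_{C'}\) is trivial on \(I\) for \(C'\neq C\).
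\item Let \(\mathcal C\) be the class of \(C\). Then \(V_{\mathcal C}\) has odd dimension at least three, and \([G,G]\) acts on it through \(\SO(q)\) or \(G_2\subset\SO(q)\), for a nondegenerate quadratic form \(q\). Moreover, \(D=\varphi^{-1}(\{q=0\})\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\mu\subset I\) have prime order. By Lemma~\ref{lem:smith}(3), the proper closed subset \(Y^\mu\) is irreducible. It therefore equals \(D\), and it contains exactly \(n-1\) of the \(T\)-curves. Every such subgroup \(\mu\) acts nontrivially on the remaining curve \(C\). This proves (1), and shows that \(d_C>1\).

By Lemma~\ref{lem:exponent}, \(C\) is a middle curve and \(\lambda_C\) is central. So \(V_{\mathcal C}\) is a simple spherical module of dimension at least three in which \([G,G]\) has a zero weight. By \cite[Theorem~3]{Kac}, the linear groups that arise as the image of \([G,G]\) in a simple spherical module are among
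\begin{gather*}
 \SL_m,\quad \mathrm{Sp}_{2m},\quad \SO_m,\quad \Sym^2\SL_m,\quad \textstyle\bigwedge^2\SL_m,\quad \SL_l\otimes\SL_m,\quad \SL_2\otimes\mathrm{Sp}_{2m},\\
 \SL_3\otimes\mathrm{Sp}_{2m},\quad \SL_m\otimes\mathrm{Sp}_4,\quad \mathrm{Spin}_7,\quad \mathrm{Spin}_9,\quad \mathrm{Spin}_{10},\quad G_2,\quad E_6,
\end{gather*}
where the last five act in dimensions \(8,16,16,7,27\). The nontrivial entries with a zero weight are \(G_2\) and \(\SO_{2k+1}\), including \(\Sym^2\SL_2=\SO_3\). In both cases the ring of invariants is generated by a nondegenerate quadratic form \(q\).

The divisor \(D=Y^\mu\) is stable under \(G\) and \(A\). Hence \(D=\varphi^{-1}(\{f=0\})\) for an irreducible \(G\)-eigenfunction \(f\in\C[V]\). Since \(\C[V]\) is multiplicity-free, the line \(\C f\) is preserved when the summands of \(V\) are rescaled independently. Thus \(f\) is homogeneous in each summand. It does not vanish on \(\ell_C\subset V_{\mathcal C}\), so it depends on \(V_{\mathcal C}\) alone. Being irreducible, homogeneous and \([G,G]\)-invariant, \(f\) is a scalar multiple of \(q\).
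\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Lemma~\ref{lem:grading}, we may assume that \(Y\) is a \(\Z\)-smooth spherical cone. Let \(C_1,\dots,C_s\) be the \(T\)-curves with \(d_j:=d_{C_j}>1\).

The space \(V\) is smooth and simply connected. By purity of the branch locus, \(A\) is generated by the inertia groups. By Lemma~\ref{lem:branch}, each ramified divisor omits exactly one curve \(C_j\) and is determined by that curve, and its inertia group acts trivially on all other \(T\)-curves. Since \(\varepsilon_{C_j}\) has image \(\mu_{d_j}\), every \(C_j\) is omitted by some ramified divisor, and the inertia group \(I_j\) of this divisor maps isomorphically onto \(\mu_{d_j}\). Therefore
\[
 A=I_1\times\dots\times I_s\cong\mu_{d_1}\times\dots\times\mu_{d_s}.
\]

Let \(V_j\) be the simple summand containing \(\ell_{C_j}\), and \(q_j\) its quadratic form. These summands are distinct, since a simple module has at most one central weight. Let \(V_0\) be the sum of the other summands.

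The map \(\varphi\) is a connected unramified \(A\)-cover over \(\{q_1\cdots q_s\neq0\}\). The first homology of this open set is free on the meridians of the \(s\) quadrics, and the \(j\)th meridian maps to a generator of \(I_j\). Hence
\[
 \C(Y)=\C(V)\bigl(q_1^{1/d_1},\dots,q_s^{1/d_s}\bigr).
\]
The right side of \eqref{eq:product} is normal and finite over \(V\), and it has the same function field. It is therefore isomorphic to \(Y\) over \(V\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). Brieskorn's theorem \cite{Brieskorn2} that \(K_{k,d}\) is a topological manifold for odd \(d\) shows that (3) implies (1).

Assume (2), and write \((X,x)\cong(\C^m\times Y,(0,o))\) as in Lemma~\ref{lem:slice}. By the K\"unneth formula, \(Y\) is \(\Z\)-smooth near \(o\). Theorem~\ref{thm:affine}, applied to the group \(H^\circ\), gives (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isolated}]
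The product in Theorem~\ref{thm:main}(3) is a complete intersection, and the components of its singular locus have codimensions \(2k_j+1\).

If an isolated singular point has an integral homology sphere as its link, then the variety is \(\Z\)-smooth near that point. Since the singularity is isolated, \(m=0\) and \(s=1\). By \cite{Brieskorn2}, the link of \(K_{k,d}\) is the standard sphere for \(d\equiv\pm1\pmod8\) and the Kervaire sphere for \(d\equiv\pm3\pmod8\).
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also settles the nonnormal case. A \(G\)-variety with a dense \(B\)-orbit is a topological manifold if and only if it is unibranch and its normalization satisfies condition (3) at every point.

The theorem does not describe the \(\Fp\)-smooth locus for a single prime. For example, the surface \(z_1^2+z_2^2+z_3^2=0\) is spherical and \(\Fp\)-smooth for all odd \(p\), but it is not on the list.
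\end{remark}

\section{Horospherical varieties and group embeddings}\label{sec:applications}

A Brieskorn factor can be detected in the function field of \(X\).

\begin{proposition}\label{prop:root}
Suppose that a spherical \(G\)-variety \(X\) is \(\Z\)-smooth near a singular point. Then \(G\) has a root \(\alpha\) with
\[
 2\alpha\in\Lambda(X),\qquad\alpha\notin\Lambda(X).
\]
Moreover, the \(B\)-eigenfunctions of weight \(2\alpha\) are fixed by every torus of \(G\)-automorphisms of \(X\).
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:slice}. The slice \(Y\) has the form \eqref{eq:product} with \(s\geq1\). Restriction \(\C[Z]\to\C[Y]\) is onto, simple \(L\)-modules remain simple under \(H^\circ\), and \(\C[Y]\) is multiplicity-free. Hence some simple \(L\)-submodule \(M\subset\C[Z]\) restricts isomorphically onto \(V_1^*\).

The highest weight of \(M\) for \([L,L]\) is a root \(\alpha\), namely the highest short root of a factor of type \(A_1\), \(B_k\) or \(G_2\). Let \(f\in M\) be a highest weight vector, and let \(g\in M\cdot M\) be the \([L,L]\)-invariant quadratic expression that restricts to \(q_1\). The center of \(L\) fixes \(F=f^2/g\). So \(F\), pulled back to \(X_0\cong P_u\times Z\), is a \(B\)-eigenfunction of weight \(2\alpha\). Such a function is unique up to a scalar.

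If \(\alpha\in\Lambda(X)\), then \(F\) is the square of a \(B\)-eigenfunction. Since \(Y\) meets the open \(B\)-orbit, \(q_1=t^{d_1}\) is then a square in \(\C(Y)\). This is impossible, because \(d_1\) is odd and \(t\) vanishes to order one along the prime divisor \(\{t=0\}\).

A torus of \(G\)-automorphisms preserves every \(B\)-orbit. It therefore acts on \(Z=X_0/P_u\), commuting with \(L\). As \(\C[Z]\) is multiplicity-free, the torus acts on \(M\) by a character, and so it fixes \(F\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mumford}]
Under assumption (2), the result follows at once from Proposition~\ref{prop:root}.

If \(X\) is horospherical, the torus \(\operatorname{Hom}(\Lambda(X),\C^\times)\) acts on \(X\) by \(G\)-automorphisms, and it multiplies each \(B\)-eigenfunction by its weight \cite[\S21 and \S28]{Timashev}. It fixes no eigenfunction of weight \(2\alpha\), so Proposition~\ref{prop:root} applies again.

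Finally, let \(X\) be an embedding of a connected reductive group \(G_1\), with \(G=G_1\times G_1\). With respect to a product of opposite Borel subgroups, \(\Lambda(X)\) consists of the weights \((\lambda,-\lambda)\). None of them is twice a root of \(G\), so assumption (2) holds.
\end{proof}

\end{document}
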